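\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{condition}{Condition}

\newcommand{\fM}{\mathfrak{M}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bbeta}{\boldsymbol{\beta}}
\newcommand{\bg}{\boldsymbol{\gamma}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\bPsi}{\boldsymbol{\Psi}}
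\newcommand{\bDelta}{\boldsymbol{\Delta}}
\newcommand{\bSigma}{\boldsymbol{\Sigma}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ball}{\mathbb{B}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\RSS}{\operatorname{RSS}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Optimal Model Selection in High-Dimensional Misspecified Models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Information criteria for misspecified models retain the quasi-likelihood and adjust its penalty. Whether such criteria are optimal in high dimensions, and how much misspecification costs in the first place, have been open questions. We study both for generalized linear working models, including linear and logistic regression. There are $n$ observations on $p\ge n$ correlated sub-Gaussian covariates, the signal is bounded, and the form of the dependence of the response on the covariates is arbitrary. We show that the Kullback--Leibler optimal sparse model can be recovered exactly, in polynomial time, once its coefficients exceed a constant multiple of $(\log p/n)^{1/2}$. This is also the threshold for correctly specified models, so misspecification costs only a constant factor. Likelihood-based criteria do not attain it. For a linear working model with $k$ relevant covariates, best subset selection has threshold $(\log p/n)^{1/2}+k/n$. Neither a different size penalty nor the misspecification term of $\mathrm{GBIC}_p$ removes the second summand. With coefficients of order $k^{-1/2}$, these criteria need at least order $k^{3/2}$ observations, whereas order $k\log p$ suffice.
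\end{abstract}

\section{Introduction}\label{sec:intro}

Studies in genomics, imaging and economics often record far more covariates than observations. The data are commonly summarized by a sparse linear or logistic model that is not believed to be exactly true. For such a working model, the natural target of selection is a small set of covariates whose best fit is close to the true distribution in Kullback--Leibler (KL) divergence. Two questions arise. How strong must the effects of these covariates be for the set to be recoverable? Do the usual information criteria recover it whenever that is possible?

Most criteria descend from the AIC (Akaike, 1973) and the BIC (Schwarz, 1978). When the number $p$ of covariates is large, the penalty per covariate has to be of order $\log p$ (Foster and George, 1994; Chen and Chen, 2008; Fan and Tang, 2013). For correctly specified linear models the two questions are settled. With $k$ relevant covariates and $n\gtrsim k\log p$ observations, best subset selection succeeds once the smallest coefficient exceeds a multiple of $(\log p/n)^{1/2}$, and at bounded signal strength this order cannot be improved. See Wainwright (2009), Ndaoud and Tsybakov (2020), and Guo et al. (2020). For logistic regression with general designs, the guarantees known to us at this signal strength restrict $k$ to a fractional power of $n$, even when the model is correct (Loh and Wainwright, 2017; Lee et al., 2024).

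Less is known under misspecification. Building on Takeuchi (1976), White (1982), and Lv and Liu (2014), Basu, Feng and Lv (2014) derived the criterion $\mathrm{GBIC}_p$, which combines a $\log p$ penalty with a term in the covariance contrast matrix. They left the optimality of information criteria under misspecification as an open problem. Demirkaya et al. (2018) proved that a variant, $\mathrm{HGBIC}_p$, is consistent among polynomially many candidates of size $o(n^{1/4})$. Thresholding the Lasso (van de Geer et al., 2011) requires coefficients of order $(k\log p/n)^{1/2}$ for general designs, and the debiased Lasso (B\"uhlmann and van de Geer, 2015) requires $k=o(n^{1/2}/\log p)$. For isotropic designs, Chen et al. (2026) showed that sup-norm recovery takes about $k\log p$ observations when signal and noise are independent of the design, and $k^2$ when they may be chosen adversarially. Misspecification lies between these cases, since the error depends on the covariates but only one row at a time.

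An example shows what can go wrong. Let $G$ be a fair Bernoulli variable and $X_k$ an independent random sign. Let $X_1,\dots,X_{k-1}$ be $\sqrt2\,G$ times independent standard normal variables, and let $X_{k+1},\dots,X_p$ be further independent standard normal variables. Suppose that
\begin{equation}\label{eq:example}
Y=\sum_{j=1}^k\beta_jX_j+(2G-1)X_k ,
\end{equation}
so that a linear working model omits one interaction. The covariates are orthonormal, the best linear predictor is $\sum_{j\le k}\beta_jX_j$, and the covariance contrast matrix is the identity. Take $k\approx n^{0.8}$, $\beta_j=k^{-1/2}$ for $j<k$, and $\beta_k=(k-1)/(n-k+1)$. Then $\beta_k$ is the largest coefficient and lies about $n^{0.3}$ standard errors from zero. Yet its least squares estimate in the oracle working model $\{1,\dots,k\}$ is $O_P(n^{-1/2})$. The likelihood cannot tell $X_k$ from a noise variable, so the difficulty does not lie in the penalty.

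This paper makes three contributions. First, we determine the minimax threshold for selection in misspecified generalized linear models. A polynomial-time procedure recovers the target model when its coefficients exceed a multiple of $(\log p/n)^{1/2}$. It needs no incoherence condition and allows $k$ to be of order $n/\log p$. When some coefficients are weaker, the number of errors is at most a constant times the number of weak ones. Second, we answer the question of Basu et al. (2014) for linear working models. Size-penalized criteria have threshold $(\log p/n)^{1/2}+k/n$, so they are optimal exactly when $k\lesssim(n\log p)^{1/2}$. Beyond this range $\mathrm{GBIC}_p$ and $\mathrm{HGBIC}_p$ are suboptimal as well. Third, we prove a deviation inequality for a bias-corrected fit that remains sub-Gaussian down to probabilities $e^{-cn}$. This is what allows one sample to be reused over exponentially many models.

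Several ingredients have precedents. A bias of order $k/n$ in misspecified least squares is known from work on inference in a single model (Mammen, 1993; Chang et al., 2023). In that setting, Lin et al. (2024) correct general $Z$-estimators up to dimension about $n^{2/3}$, and Chang and Kuchibhotla (2026) correct least squares up to dimension $o(n/\log^2n)$. The use of complex randomization to cancel the bias of analytic functions goes back to Stefanski (1989) and Novick and Stefanski (2002). Our search over models is a form of hard thresholding pursuit (Blumensath and Davies, 2008; Foucart, 2011), and we use leave-one-out arguments in the manner of El Karoui et al. (2013).

Section \ref{sec:setup} describes the setting. Section \ref{sec:results} states the conditions and results, and Section \ref{sec:discussion} discusses their scope. All proofs are in the appendices.

\section{Working models and misspecification}\label{sec:setup}

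Let $(\bx_i,y_i)$, $i=1,\dots,n$, be independent copies of $(\bx,Y)$, where $\bx=(X_1,\dots,X_p)^T$ and the joint law is unknown. The working model gives $Y$ the conditional density $\exp\{y\theta-b(\theta)\}$ with respect to a fixed measure, where $\theta=\bx^T\bbeta$. Up to an additive constant, its KL divergence from the true conditional law, averaged over $\bx$, is
\[
L(\bbeta)=E\{b(\bx^T\bbeta)-Y\bx^T\bbeta\}.
\]
We work with $L$ throughout, so the true law need not have a density.

For a model $\fM\subset\{1,\dots,p\}$, let $\bbeta(\fM)\in\mathbb R^p$ minimize $L$ among vectors supported on $\fM$. The quasi-maximum likelihood estimator (QMLE) minimizes the sample version of $L$. A set used as a subscript denotes a subvector. With $e=Y-b'\{\bx^T\bbeta(\fM)\}$, put
\[
\bA=E\,b''\{\bx^T\bbeta(\fM)\}\bx_\fM\bx_\fM^T,\qquad \bB=E\,e^2\bx_\fM\bx_\fM^T .
\]
The covariance contrast matrix of the model is $\bH=\bA^{-1}\bB$.

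The linear working model has $b(\theta)=\theta^2/2$. Denote its design matrix by $\bX_\fM$, its residual vector by $\br$, and $\|\br\|^2$ by $\RSS(\fM)$. The plug-in estimator of $\bH$ is $\widehat\bH=(\bX_\fM^T\bX_\fM)^{-1}\bX_\fM^T\diag(\br)^2\bX_\fM$. Write $p^*=\max\{n,p\}$. The criterion
\begin{equation}\label{eq:gbic}
\RSS(\fM)+\pi_n|\fM|+\tr(\widehat\bH)-\log|\widehat\bH|
\end{equation}
is $\mathrm{GBIC}_p$ when $\pi_n=2\log p^*$ and $\mathrm{HGBIC}_p$ when $\pi_n=2\log(pn^{1/2})$.

Basu et al. (2014) derive their expansions conditionally on the design, while the oracle working model in their examples is defined through the joint law of $(\bx,Y)$. We take the second viewpoint. Our negative results therefore do not contradict their fixed-design theorems.

\section{Optimal model selection in misspecified models}\label{sec:results}

\subsection{Technical conditions and a minimax lower bound}

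We write $\|\cdot\|$ for the Euclidean and operator norms and $\|\cdot\|_{\psi_2}$ for the sub-Gaussian norm. Fix $\rho\in(0,1]$ and $\kappa\ge1$. The positive constants $c,C,c_0,C_0,\dots$ depend only on $b$, $\rho$ and $\kappa$. We assume $n\ge2$ and set $\varepsilon_n=(\log p^*/n)^{1/2}$.

\begin{condition}\label{cond:b}
The function $b$ has $b''>0$ on $\mathbb R$. It extends holomorphically to the strip $|\im\theta|<3\rho$, where $|b''|\le\kappa$.
\end{condition}

\begin{condition}\label{cond:law}
It holds that $\|Y\|_{\psi_2}\le\kappa$. For every unit vector $\bv$, $\|\bx^T\bv\|_{\psi_2}\le\kappa$ and $E(\bx^T\bv)^2\ge1/\kappa$. For every model $\fM$, the vector $\bbeta(\fM)$ exists and $\|\bbeta(\fM)\|\le\kappa$.
\end{condition}

Condition \ref{cond:b} holds for linear and logistic regression with $\rho=1$. Condition \ref{cond:law} places no structure on $E(Y\mid\bx)$, on the conditional variance, or on the inverse covariance matrix of $\bx$. After enlarging $\kappa$, its last requirement is automatic for linear regression. The same is true for logistic regression when, for example, $P(Y=1\mid\bx)$ is bounded away from $0$ and $1$.

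There are constants $0<\mu\le\nu$ such that
\begin{equation}\label{eq:curv}
\nabla^2L(\bbeta)\preceq\nu\bI\ \text{ for all }\bbeta,\qquad \nabla^2L(\bbeta)\succeq\mu\bI\ \text{ for }\|\bbeta\|\le\kappa .
\end{equation}
For the second bound, restrict $Eb''(\bx^T\bbeta)(\bx^T\bv)^2$ to the event $|\bx^T\bbeta|\le C$ and bound the omitted part of $E(\bx^T\bv)^2$ by the Cauchy--Schwarz inequality. Put $\eta=1/(4\nu)$ and $a=32\nu/\mu$, and define the vector of \emph{effects}
\[
\bz(\fM)=\bbeta(\fM)-\eta\nabla L\{\bbeta(\fM)\}.
\]
Its entries are the coefficients of the covariates in $\fM$ and the scaled population scores of those outside $\fM$.

\begin{definition}\label{def:sep}
The ambiguity of a model $\fM$ at level $\lambda>0$ is
\[
s_\lambda(\fM)=\#\{j\in\fM:|z_j(\fM)|<a\lambda\}+\sum_{j\notin\fM}\left(\frac{|z_j(\fM)|}{\lambda}-\frac1a\right)_+^2 .
\]
The model is $\lambda$-separated if $s_\lambda(\fM)=0$.
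\end{definition}

A $\lambda$-separated model has at most $\kappa^2/\lambda^2$ covariates. By (\ref{eq:ident}) below, it is the unique minimizer of the penalized KL divergence
\begin{equation}\label{eq:popcrit}
\cI(\fM)=L\{\bbeta(\fM)\}+2\nu\lambda^2|\fM| .
\end{equation}
Separation allows any number of weak effects outside the model.

The basic case is that of a sparse KL projection. Let $\cS(k,\tau)$ be the set of laws satisfying Condition \ref{cond:law} for which the minimizer of $L$ over $\mathbb R^p$ has exactly $k$ nonzero entries, each at least $\tau$ in absolute value. Its support $\fM_0$ is the oracle working model, and it is $\lambda$-separated for every $\lambda\le\tau/a$. Since the signal is bounded, we take $\tau\le k^{-1/2}$. The following benchmark is a standard consequence of Fano's inequality; compare Wainwright (2009).

\begin{proposition}\label{prop:fano}
Assume Condition \ref{cond:b} and let $\kappa$ be sufficiently large. If $p\ge\max\{2k,32\}$ and $\tau\le\min\{k^{-1/2},c(\log p/n)^{1/2}\}$, then every procedure fails to recover $\fM_0$ with probability at least $1/2$ under some correctly specified law in $\cS(k,\tau)$.
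\end{proposition}

\subsection{Likelihood-based criteria in misspecified models}

\begin{theorem}[Threshold of likelihood-based criteria]\label{thm:ic}
Consider the linear working model.

(a) Assume Condition \ref{cond:law}. Let $\fM_0$ be $\lambda$-separated with $|\fM_0|=k$, where $C(\varepsilon_n+k/n)\le\lambda\le1$. With probability at least $1-C/p^*$, $\fM_0$ is the unique minimizer of $\RSS(\fM)+4\nu n\lambda^2|\fM|$ among models of size at most $\kappa^2/\lambda^2$.

(b) Let $n\to\infty$ with $p\ge n$ and $(n\log p)^{1/2}\le k=o(n)$. Let $\tau=\min\{k/(2n),k^{-1/2}\}$, and let $\kappa$ exceed a universal constant. There is a sequence of laws in $\cS(k,\tau)$, with $\bA=\bB=\bI$ in the full model, under which the following hold.
\begin{enumerate}
\item[(i)] With probability tending to one, another model of size $k$ has smaller $\RSS$ than $\fM_0$.
\item[(ii)] If $\pi_n\ge\log p$, then with probability at least $1/2-o(1)$ a submodel of $\fM_0$ of size $k-1$ has a smaller value of (\ref{eq:gbic}) than $\fM_0$.
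\end{enumerate}
\end{theorem}

Statement (i) applies to every rule that prefers the smaller $\RSS$ among models of equal size. This includes AIC, BIC and EBIC, any size penalty chosen from the data, best subset selection with $k$ known, and the posterior mode under a $g$-prior with an exchangeable prior on models. Statement (ii) covers $\mathrm{GBIC}_p$ and $\mathrm{HGBIC}_p$.

Together with Proposition \ref{prop:fano}, the theorem shows that the threshold of size-penalized criteria is of order $\varepsilon_n+k/n$, as long as this is below $k^{-1/2}$. For $\tau=k^{-1/2}$, all the criteria just listed fail in the range $k\log p\lesssim n\ll k^{3/2}$.

\subsection{Bias-corrected estimation of effects}

The term $k/n$ comes from the bias of the QMLE. Removing a fixed number of terms from the bias expansion would leave a power of $k/n$, which is still too large when $k$ is of order $n/\log p$. We remove all orders at once by weighting the score equation. In this subsection and the next we suppose that $2n$ observations are available, which affects only constants.

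Let $w_1,\dots,w_n$ be independent of the data and of each other, each distributed as $w=2\exp(\mathrm i\vartheta)$, where $\vartheta$ has density $(1+\cos\vartheta)/(2\pi)$ on $[0,2\pi)$. Since $w(1+\cos\vartheta)=1+w+w^2/4$, the mean value property gives
\begin{equation}\label{eq:weights}
E\{w\,h(w)\}=h(0)
\end{equation}
for every $h$ holomorphic near the disc $|\zeta|\le2$. In particular $Ew=1$. By (\ref{eq:weights}), the weighted score of an observation behaves on average as if the fit had been computed without that observation.

The residual must be extended to complex arguments. Fix a smooth odd function $\chi$ with $0\le\chi'\le1$, $\chi(u)=u$ on $[0,1]$, and $\chi(u)=2$ for $u\ge3$. Let $R_n=R_0(\log n)^{1/2}$ for a large constant $R_0$, and define
\[
b_1(\theta)=b'\{\re\theta+\mathrm i\rho\chi(\im\theta/\rho)\},\qquad
\varphi(y,\theta)=R_n\chi\left\{\frac{\re b_1(\theta)-y}{R_n}\right\}+\mathrm i\im b_1(\theta).
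\]
Thus $\varphi(y,\theta)=b'(\theta)-y$ whenever $|\im\theta|\le\rho$ and $|b'(\theta)-y|\le R_n$. The weighted score of model $\fM$ is
\[
\bPsi_n(\bg)=\frac1n\sum_{i=1}^nw_i\,\varphi(y_i,\bx_{i,\fM}^T\bg)\,\bx_{i,\fM},\qquad\bg\in\mathbb C^{\fM}.
\]

\begin{definition}\label{def:est}
Let $\widehat\bA$ be the Hessian of the sample version of $L$ at the QMLE, both computed from the first $n$ observations. Let $\widehat\bg$ be the limit of the iteration
\begin{equation}\label{eq:chord}
\bg\leftarrow\bg-\widehat\bA^{-1}\bPsi_n(\bg)
\end{equation}
started at the QMLE, with $\widehat\bg=\mathbf0$ if this is undefined. The estimated effects are
\[
\widehat z_j(\fM)=\re\widehat\gamma_j\quad(j\in\fM),\qquad
\widehat z_j(\fM)=-\frac\eta n\sum_{i=n+1}^{2n}\re\varphi(y_i,\bx_{i,\fM}^T\widehat\bg)\,x_{ij}\quad(j\notin\fM).
\]
\end{definition}

\begin{proposition}[Deviation inequality]\label{prop:dev}
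Assume Conditions \ref{cond:b} and \ref{cond:law}, $n\ge C$, and $|\fM|\le c_0n/\log n$. Fix a unit vector $\bv\in\mathbb R^p$ and $1\le t\le c_0n$. With probability at least $1-Ce^{-t}$, the QMLE exists, the iteration (\ref{eq:chord}) contracts by a factor $1/2$, and
\[
|\bv^T\{\widehat\bz(\fM)-\bz(\fM)\}|\le C(t/n)^{1/2}.
\]
\end{proposition}

The bound does not involve $|\fM|$. The range of $t$ is equally important for selection. There are up to $p^m$ models that differ from the target in $m$ covariates, so each must be controlled at level $t\asymp m\log p$, which can be of order $n$.

\subsection{Selection at the optimal threshold}

\begin{definition}\label{def:alg}
For $\lambda>0$, let $T_\lambda(\fM)=\{j:|\widehat z_j(\fM)|>\lambda\}$. The selection procedure starts from $\fM^{(0)}=\emptyset$ and sets $\fM^{(l+1)}=T_\lambda(\fM^{(l)})$, using the same data and weights at every step.
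\end{definition}

\begin{theorem}[Optimal selection]\label{thm:main}
Assume Conditions \ref{cond:b} and \ref{cond:law}, and let $C_0\varepsilon_n\le\lambda\le1$. Let $\fM_0$ be any fixed model with $|\fM_0|\le\kappa^2/\lambda^2$. With probability at least $1-1/p^*$,
\begin{equation}\label{eq:hamming}
|\fM^{(l)}\triangle\fM_0|\le C\,s_\lambda(\fM_0)\qquad\text{for all }l\ge C\log n .
\end{equation}
If $\fM_0$ is $\lambda$-separated, then on the same event $\fM^{(l)}=\fM_0$ for these $l$, and $\fM_0$ is the only fixed point of $T_\lambda$ of size at most $\kappa^2/\lambda^2$. These conclusions remain true if each $\widehat z_j(\fM)$ is computed only to within $\varepsilon_n$.
\end{theorem}

Each of the $O(\log n)$ steps consists of a convex fit and a geometrically convergent iteration, so the procedure runs in polynomial time on the event of the theorem. The fixed point property also gives a criterion for a given sequence of candidate models: retain the candidate with $T_\lambda(\fM)=\fM$.

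Inequality (\ref{eq:hamming}) needs no condition on signal strength. If the KL projection is sparse and $\fM_0$ is its support, then $s_\lambda(\fM_0)$ is the number of nonzero coefficients below $a\lambda$. The number of strong coefficients does not enter the bound. Taking $\lambda=C_0\varepsilon_n$ and using Proposition \ref{prop:fano} gives the minimax threshold.

\begin{corollary}\label{cor:minimax}
Assume Condition \ref{cond:b} and let $\kappa$ be sufficiently large. Let $p\ge\max\{n,2k,32\}$ and $\tau\le k^{-1/2}$. The minimax probability of failing to recover $\fM_0$ over $\cS(k,\tau)$ is at least $1/2$ if $\tau\le c(\log p/n)^{1/2}$, and at most $1/p$ if $\tau\ge C(\log p/n)^{1/2}$. The upper bound is attained without knowledge of $k$ or $\tau$.
\end{corollary}

For $\tau=k^{-1/2}$ the minimax sample size is therefore of order $k\log p$. In particular, the procedure succeeds under the laws of Theorem \ref{thm:ic}(b) as soon as $n\ge Ck\log p$ and $k\ge C(n\log p)^{1/2}$.

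\section{Discussion}\label{sec:discussion}

Misspecification does not change the order of the signal strength needed for selection, but it changes which methods attain that order. Once $k$ exceeds $(n\log p)^{1/2}$, the fitted coefficients carry a bias larger than the minimax threshold. This can happen even when the covariance contrast matrix equals the identity, so that matrix does not capture the whole effect of misspecification in high dimensions.

The results have limits. The thresholds are determined up to constants, and the tuning of the procedure uses the bound $\kappa$. Theorem \ref{thm:ic} is proved for linear working models only. Condition \ref{cond:b} excludes Poisson regression, and Condition \ref{cond:law} excludes signals of diverging norm. Sharp constants, data-driven tuning, and these further cases remain open.

\appendix

\section{Proofs of main results}

We use Bernstein's inequality for sub-exponential variables and the usual net arguments for vectors and matrices without further comment; see Vershynin (2018, Theorem 2.8.1 and Section 4.4).

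\subsection{Proof of Theorem \ref{thm:main}}

Write $s=s_\lambda(\fM_0)$, $\bbeta^0=\bbeta(\fM_0)$ and $\bz^0=\bz(\fM_0)$. For another model $\fM$ write $\bbeta=\bbeta(\fM)$, $\bz=\bz(\fM)$, and
\[
S_1=\fM_0\setminus\fM,\quad S_2=\fM\setminus\fM_0,\quad m=|S_1|+|S_2|,\quad h_1=\|\bz^0_{S_1}\|,\quad h_2=\|\bz_{S_2}\| .
\]
Then $\|\bbeta-\bbeta^0\|^2\ge h_1^2+h_2^2$. The gradient $\nabla L(\bbeta)$ vanishes on $\fM$ and equals $-4\nu\bz$ outside $\fM$, and likewise for $\fM_0$. Definition \ref{def:sep} gives
\begin{equation}\label{eq:s}
\lambda\|\bz^0_{S_1}\|_1\le\frac{h_1^2}a+a\lambda^2s,\qquad a^2\lambda^2|S_1|\le h_1^2+a^2\lambda^2s,\qquad\|\bz^0_{S_2}\|\le\lambda\left(\frac{|S_2|^{1/2}}a+s^{1/2}\right).
\end{equation}

\smallskip
\textbf{Part 1: The population criterion.} By (\ref{eq:curv}),
\[
L(\bbeta)-L(\bbeta^0)\ge-4\nu h_2\|\bz^0_{S_2}\|+\frac\mu2(h_1^2+h_2^2)\ge\frac\mu2h_1^2-\frac{8\nu^2}\mu\|\bz^0_{S_2}\|^2 .
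\]
Together with (\ref{eq:s}) and $a^2\ge16\nu/\mu$, this yields
\begin{align}
\cI(\fM)-\cI(\fM_0)&\ge\left(\frac{\mu a^2}2-2\nu\right)\lambda^2|S_1|+\left(2\nu-\frac{16\nu^2}{\mu a^2}\right)\lambda^2|S_2|-C\lambda^2s\nonumber\\
&\ge\nu\lambda^2m-C\lambda^2s.\label{eq:ident}
\end{align}

\smallskip
\textbf{Part 2: One step of the procedure.} Let $\bxi=\widehat\bz(\fM)-\bz$. Suppose that, for a small constant $c_2$ to be chosen,
\begin{equation}\label{eq:noise}
\|\bxi_J\|^2\le c_2\lambda^2(|J|+m)\qquad\text{for all }J\subset\{1,\dots,p\}.
\end{equation}
Put $\fM'=T_\lambda(\fM)$, $J_1=\fM'\setminus\fM$, $J_2=\fM\setminus\fM'$, and $W=\|\bz_{J_1}\|^2+\lambda^2(|J_1|+|J_2|)$. Evaluate $L$ at the vector that equals $\bz$ on $\fM'$ and zero elsewhere. The upper bound in (\ref{eq:curv}) gives
\[
\cI(\fM')-\cI(\fM)\le\sum_{j\in J_1}\left(2\nu\lambda^2-\tfrac72\nu z_j^2\right)+\sum_{j\in J_2}\left(\tfrac12\nu z_j^2-2\nu\lambda^2\right).
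\]
On $J_1$ we have $\lambda^2\le\frac43z_j^2+4\xi_j^2$, and on $J_2$ we have $z_j^2\le2\lambda^2+2\xi_j^2$. Hence
\begin{equation}\label{eq:descent}
\cI(\fM')-\cI(\fM)\le-\frac\nu4W+9\nu\|\bxi_{J_1\cup J_2}\|^2 .
\end{equation}

We next bound $W$ from below. Let $V^2=W+\|\bxi_{S_1\cup S_2}\|^2+\lambda^2s$ and $N=\sum_{j\in S_1}|z_jz_j^0|$. For $j\in S_1\setminus J_1$ we have $|z_j|\le\lambda+|\xi_j|$, and for $j\in S_2\setminus J_2$ we have $\lambda<|z_j|+|\xi_j|$. By (\ref{eq:s}),
\[
N\le\frac{h_1^2}a+a\lambda^2s+2h_1V,\qquad\lambda|S_2|^{1/2}\le h_2+2V,\qquad\|\bz^0_{S_2}\|\le\frac{h_2}a+3V .
\]
Strong convexity and $4\nu/a=\mu/8$ give
\begin{align*}
\mu(h_1^2+h_2^2)&\le\{\nabla L(\bbeta)-\nabla L(\bbeta^0)\}^T(\bbeta-\bbeta^0)\le4\nu\left(N+h_2\|\bz^0_{S_2}\|\right)\\
&\le\frac\mu8(h_1^2+h_2^2)+C(h_1+h_2)V+CV^2 .
\end{align*}
Thus $h_1^2+h_2^2\le CV^2$, and so $N+\lambda^2m\le CV^2$. By (\ref{eq:noise}), $V^2\le W+\lambda^2s+2c_2\lambda^2m$. For small $c_2$ we conclude that
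\begin{equation}\label{eq:progress}
N+\lambda^2m\le C(W+\lambda^2s).
\end{equation}

By (\ref{eq:noise}) and (\ref{eq:progress}), the last term of (\ref{eq:descent}) is at most $Cc_2(W+\lambda^2s)$. Fix $c_2$ so that it is at most $(\nu/8)(W+\lambda^2s)$. Convexity and (\ref{eq:progress}) also give
\[
\cI(\fM)-\cI(\fM_0)\le\nabla L(\bbeta)^T(\bbeta-\bbeta^0)+2\nu\lambda^2m\le4\nu N+2\nu\lambda^2m\le C(W+\lambda^2s).
\]
Therefore, for some $c_3\in(0,1)$,
\begin{equation}\label{eq:contract}
\cI(\fM')-\cI(\fM_0)\le(1-c_3)\{\cI(\fM)-\cI(\fM_0)\}+C\lambda^2s .
\end{equation}

\smallskip
\textbf{Part 3: Iteration.} We have $\cI(\emptyset)-\cI(\fM_0)\le\nu\kappa^2/2$ and $\lambda^2s\le\lambda^2|\fM_0|+\eta^2\|\nabla L(\bbeta^0)\|^2\le C$. If (\ref{eq:noise}) holds for $\fM^{(0)},\dots,\fM^{(l-1)}$, then (\ref{eq:contract}) and (\ref{eq:ident}) give
\begin{equation}\label{eq:iterate}
|\fM^{(l)}\triangle\fM_0|\le(1-c_3)^l\frac{\kappa^2}{2\lambda^2}+Cs .
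\end{equation}
In particular $|\fM^{(l)}|\le K=\lfloor C_4/\lambda^2\rfloor$, for a constant $C_4\ge\kappa^2$ that does not depend on $C_0$.

Suppose that (\ref{eq:noise}) holds for every model of size at most $K$. By induction, (\ref{eq:iterate}) then holds for all $l$. Since $\lambda^{-2}\le n$, its first term is at most $1/2$ for $l\ge C\log n$. Its left side is an integer, so (\ref{eq:hamming}) follows. If $s=0$, then $\fM_0$ is a fixed point because the iterates eventually stay there. Any fixed point of size at most $K$ has $W=0$, and hence $m=0$ by (\ref{eq:progress}).

\smallskip
\textbf{Part 4: Uniform control of the errors.} For large $C_0$, the assumption on $\lambda$ makes $n$ large and gives $15K\log p^*\le c_0n$. Take a model $\fM$ of size at most $K$, so that $m\le2K$, and a set $J$ of size $j$ with $1\le j\le K$. Apply Proposition \ref{prop:dev} with $t=5(j+m)\log p^*$ to each vector in a $1/2$-net of the unit sphere of $\mathbb R^J$. The net has at most $5^j\le(p^*)^j$ points. For given $(m,j)$ there are at most $p^{m+j}$ pairs $(\fM,J)$. The total failure probability is at most
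\[
C\sum_{m\ge0}\sum_{j\ge1}(p^*)^{-4m-3j}\le1/p^* .
\]
Outside this event, $\|\bxi_J\|^2\le C\varepsilon_n^2(|J|+m)$ for all such pairs. A set with $|J|>K$ splits into at most $2|J|/K$ blocks of size at most $K$. As $m\le2K$, the bound extends to all $J$ with a larger constant. Numerical errors of size $\varepsilon_n$ per entry also change only this constant. Thus (\ref{eq:noise}) holds when $C_0$ is large, which completes the proof. \qed

\subsection{Proof of Proposition \ref{prop:dev}}

Fix $\fM$ and let $d=|\fM|$. In this proof $\bx$, $\bx_i$ and $\bbeta$ denote the restrictions of the covariates and of $\bbeta(\fM)$ to $\fM$, and $\widetilde\bx$ denotes the full covariate vector. The residual $e=Y-b'(\bx^T\bbeta)$ satisfies $\|e\|_{\psi_2}\le C$ and $E\,e\bx=\mathbf0$, and $\bA\succeq\mu\bI$. Choose $R_0$ so that $P(|e|>R_n/2)\le n^{-20}$. Derivatives $\mathrm D$ of maps between complex spaces are real derivatives, and $\ball(r)=\{\bg\in\mathbb C^d:\|\bg-\bbeta\|\le r\}$.

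By Condition \ref{cond:b} and Cauchy's estimates, the first two derivatives of $\varphi(y,\cdot)$ are bounded by $C$. Moreover, for large $n$,
\begin{gather}
|\varphi(Y,\theta)|\le C\min\{R_n,\ |e|+|\theta-\bx^T\bbeta|\},\label{eq:phibound}\\
\varphi(Y,\theta)=b'(\theta)-Y\quad\text{if }|e|\le R_n/2\text{ and }|\theta-\bx^T\bbeta|<\rho.\label{eq:phiholo}
\end{gather}
Let $D_0=n/(\Lambda\log n)$ and assume $d\le D_0$. The constant $\Lambda\ge1$ is fixed in Lemma \ref{lem:poly}. The constants in Part 1 do not depend on it, and $n$ is taken large in terms of $\Lambda$. The lemmas are proved in Appendix \ref{app:aux}.

\begin{lemma}\label{lem:star}
Let $\bq_1,\dots,\bq_n$ be independent vectors in $\mathbb R^{d+1}$ with $\|\bq_i^T\bu\|_{\psi_2}\le C$ for real unit vectors $\bu$, and let $D\ge\max\{d,1\}$. With probability at least $1-e^{-D}$, for all $\alpha\in[0,\infty)^n$ and all unit vectors $\bu\in\mathbb C^{d+1}$,
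\begin{equation}\label{eq:star}
\sum_{i=1}^n\alpha_i|\bq_i^T\bu|^2\le C\left(n^{1/2}\|\alpha\|+D\|\alpha\|_\infty\right).
\end{equation}
\end{lemma}

\textbf{Part 1: Existence and linearization.} For $D_0\le D\le c_1n$, with $c_1$ small, put $\delta=(D/n)^{1/2}$ and $\delta_1=\delta(\log n)^{-1/2}+\delta^2\le2\delta$. Let $\cE(D)$ be the event that the following hold for the first $n$ observations.
\begin{enumerate}
\item[(i)] Inequality (\ref{eq:star}) holds for $\bq_i=(\bx_i,e_i)$.
\item[(ii)] For both $\omega_i=w_i$ and $\omega_i=1$, we have $\|n^{-1}\sum_i\omega_ib''(\bx_i^T\bbeta)\bx_i\bx_i^T-\bA\|\le C\delta$ and $\|n^{-1}\sum_i\omega_ie_i\bx_i\|\le C\delta$.
\item[(iii)] The set $I=\{i:|e_i|>R_n/2\}$ has at most $D/\log n$ elements.
\end{enumerate}
Since $Ew_i=1$ and $P(|I|\ge j)\le n^{-19j}$, we have $P\{\cE(D)\}\ge1-Ce^{-D}$. On this event, (\ref{eq:star}) shows that the design matrix has norm at most $Cn^{1/2}$, that $\max_i\|\bx_i\|^2\le CD$, and that $\sum_{i\in I}|\bq_i^T\bu|^2\le Cn\delta_1$ for unit $\bu$.

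By (\ref{eq:phiholo}), the derivative of $\varphi(y_i,\cdot)$ at $\bx_i^T\bg$ differs from multiplication by $b''(\bx_i^T\bbeta)$ by at most $C\alpha_i$, where $\alpha_i=\min\{1,|\bx_i^T(\bg-\bbeta)|\}+1\{i\in I\}$. Here $\|\alpha\|\le Cn^{1/2}\|\bg-\bbeta\|+|I|^{1/2}$. Also $\varphi(y_i,\bx_i^T\bbeta)+e_i$ vanishes outside $I$ and is at most $|e_i|$ in modulus on $I$. Hence (i) and (ii) give
\begin{equation}\label{eq:jac}
\|\mathrm D\bPsi_n(\bg)-\bA\|\le C(\|\bg-\bbeta\|+\delta),\qquad\bPsi_n(\bbeta)=-\frac1n\sum_{i=1}^nw_ie_i\bx_i+O(\delta_1).
\end{equation}
The same bounds hold at real arguments for the ordinary score $n^{-1}\sum_i\{b'(\bx_i^T\bg)-y_i\}\bx_i$, with weights one.

Choose a constant $r$, and then $c_1$, so that both Jacobians are within $\mu/8$ of $\bA$ on $\ball(r)$ and both scores at $\bbeta$ have norm at most $\mu r/8$. By the contraction principle, the ordinary score has a real root in $\ball(r)$. By convexity this root is the QMLE, so $\|\widehat\bA-\bA\|\le\mu/8$. The map (\ref{eq:chord}) is therefore a $1/2$-contraction of $\ball(r)$ into itself. Its limit $\widehat\bg$ is the unique root of $\bPsi_n$ in $\ball(r)$, and (\ref{eq:jac}) yields
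\begin{equation}\label{eq:linear}
\|\widehat\bg-\bbeta\|\le C\delta,\qquad\widehat\bg-\bbeta=\bA^{-1}\frac1n\sum_{i=1}^nw_ie_i\bx_i+O(\delta_1).
\end{equation}

Let $\cE_0=\cE(D_0)$. Call a \emph{perturbation} of $\bPsi_n$ the result of adding at most two terms $n^{-1}\zeta\varphi(y',\bx'^T\bg)\bx'$ with $|\zeta|\le3$ and $\|\bx'\|^2\le CD_0$. This changes the Jacobian by $O(D_0/n)$ and the value by $O(R_nD_0^{1/2}/n)$. On $\cE_0$, every perturbation thus has a unique root in $\ball(r)$, within distance
\[
\varrho=CR_nD_0^{1/2}/n
\]
of $\widehat\bg$. All these roots lie in $\ball(r_n)$, where $r_n=C_1(\Lambda\log n)^{-1/2}$. We record that
\begin{equation}\label{eq:small}
D_0^{1/2}\varrho\to0,\qquad R_n^2D_0\le Cn .
\end{equation}

\smallskip
\textbf{Part 2: Reduction to a smooth functional.} For $\bu\in\mathbb R^p$ with $\|\bu\|\le1$, define $g_\bu(\bg)=E\,\varphi(Y,\bx^T\bg)\widetilde\bx^T\bu$. Its first two derivatives are bounded by $C$.

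\begin{lemma}\label{lem:poly}
If $\Lambda$ is a sufficiently large constant, there are polynomials $Q_\bu$ on $\mathbb C^d$, linear in $\bu$, with $Q_\bu(\bbeta)=\bu^T\nabla L\{\bbeta(\fM)\}$ and the following property. For all $\bg\in\ball(2r_n)$,
\begin{gather*}
|g_\bu(\bg)-Q_\bu(\bg)|\le n^{-2},\qquad\|\nabla Q_\bu(\bg)-E\,b''(\bx^T\bbeta)(\widetilde\bx^T\bu)\bx\|\le C\|\bg-\bbeta\|,\\
P\{|\bx^T(\bg-\bbeta)|>\rho/2\}\le n^{-20}.
\end{gather*}
\end{lemma}

Fix such a $\Lambda$ and let $c_0=\min\{1/\Lambda,c_1\}$. Let $\bv'$ be $\bv$ with its entries in $\fM$ set to zero, and put $\Phi(\bg)=\bv_\fM^T\bg-\eta g_{\bv'}(\bg)$. Lemma \ref{lem:poly} gives $\Phi(\bbeta)=\bv^T\bz(\fM)+O(n^{-2})$.

Condition on the first $n$ observations and the weights, with $\widehat\bg\in\ball(r)$. By (\ref{eq:phibound}), $\bv^T\widehat\bz(\fM)-\re\Phi(\widehat\bg)$ is an average of $n$ independent centered variables with sub-exponential norms at most $C$. It is $O\{(t/n)^{1/2}\}$ with probability at least $1-2e^{-t}$. This settles the case $d=0$. For $d\ge1$ it remains to prove that
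\begin{equation}\label{eq:goal}
|\re\{\Phi(\widehat\bg)-\Phi(\bbeta)\}|\le C(t/n)^{1/2}\quad\text{with probability at least }1-Ce^{-t}.
\end{equation}

Let $t_0=D_0/(4\log n)$. If $t\ge t_0$, take $D=\max\{D_0,t\}$. Then $\delta_1\le4(t/n)^{1/2}$. By (\ref{eq:linear}), on $\cE(D)$,
\[
\Phi(\widehat\bg)-\Phi(\bbeta)=\frac1n\sum_{i=1}^n\mathrm D\Phi(\bbeta)[\bA^{-1}w_ie_i\bx_i]+O(\delta_1),
\]
and (\ref{eq:goal}) follows from Bernstein's inequality.

Assume from now on that $t<t_0$. For any weighted sample, define its \emph{local root} to be the root of its weighted score in $\ball(r_n)$ if there is exactly one, and $\bbeta$ otherwise. Let $\bg^\circ$ be the local root of the first $n$ observations, and let $Z=\re\{\Phi(\bg^\circ)-\Phi(\bbeta)\}$. Then $|Z|\le C$, and $\bg^\circ=\widehat\bg$ on $\cE_0$. Since $D_0\ge t$, it suffices to bound $Z-EZ$ and $EZ$.

\smallskip
\textbf{Part 3: Concentration of $Z$.} Take an independent copy $(\bx_i',y_i',w_i')_{i\le n}$ of the weighted sample. Let $\bg^{(i)}$ and $Z^{(i)}$ be obtained by replacing the $i$th triple with its copy, and put $V=\sum_i(Z-Z^{(i)})^2$. Theorem 2 of Boucheron et al. (2005), applied to $\pm Z$ and combined with Jensen's inequality, states that
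\begin{equation}\label{eq:bblm}
\|Z-EZ\|_{L^q}\le Cq^{1/2}\|V^{1/2}\|_{L^q}\qquad(q\ge2).
\end{equation}
We claim that $V\le C/n$ when both samples satisfy $\cE_0$.

On this event $\bg^{(i)}$ is the root of a perturbation, so $\bDelta_i=\bg^{(i)}-\widehat\bg$ has norm at most $\varrho$. Its equation reads
\[
\bPsi_n(\bg^{(i)})=\mathbf f_i:=n^{-1}(w_i\varphi_i\bx_i-w_i'\varphi_i'\bx_i'),
\]
where $\varphi_i=\varphi(y_i,\bx_i^T\bg^{(i)})$ and $\varphi_i'=\varphi(y_i',\bx_i'^T\bg^{(i)})$. By (\ref{eq:phibound}) and (\ref{eq:small}), the numbers $\alpha_i=|\varphi_i|^2$ satisfy
\[
\alpha_i\le C\min\{R_n^2,\ 1+e_i^2+|\bx_i^T(\widehat\bg-\bbeta)|^2\}.
\]
Multiplying the second bound by $\alpha_i$, summing, and using (\ref{eq:star}) gives $\|\alpha\|^2\le C(n^{1/2}\|\alpha\|+n)$. Thus $\|\alpha\|\le Cn^{1/2}$. Another use of (\ref{eq:star}) gives $\sum_i|\varphi_i|^2|\bx_i^T\bu|^2\le Cn$ for unit $\bu$. The same argument applies to the copy. By the Cauchy--Schwarz inequality,
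\[
\Big\|\sum_i\sigma_i\mathbf f_i\Big\|\le Cn^{-1/2}\qquad\text{for all unit }\sigma\in\mathbb R^n .
\]

Let $\Gamma$ be the supremum of $\|\sum_i\sigma_i\bDelta_i\|$ over unit $\sigma\in\mathbb R^n$. Taylor expansion at $\widehat\bg$ gives
\[
\mathrm D\bPsi_n(\widehat\bg)\bDelta_i=\mathbf f_i-\frac1n\sum_{j=1}^nc_{ji}\bx_j,\qquad|c_{ji}|\le C|\bx_j^T\bDelta_i|^2 .
\]
The absolute row sums of the matrix $(c_{ji})$ are at most $C\max_j\|\bx_j\|^2\Gamma^2\le CD_0\Gamma^2$. Its absolute column sums are at most $Cn\varrho^2$. Its operator norm is at most the geometric mean of these two bounds. Since $\|\{\mathrm D\bPsi_n(\widehat\bg)\}^{-1}\|\le2/\mu$ and the design matrix has norm at most $Cn^{1/2}$, we obtain
\[
\Gamma\le Cn^{-1/2}+CD_0^{1/2}\varrho\,\Gamma .
\]
By (\ref{eq:small}), $\Gamma\le Cn^{-1/2}$. Expanding $\Phi$ at $\widehat\bg$ now gives $V\le C\Gamma^2+Cn\varrho^4\le C/n$, as claimed.

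In all cases $V\le Cn$. For $2\le q\le t_0$ it follows that
\[
\|V^{1/2}\|_{L^q}\le Cn^{-1/2}+Cn^{1/2}e^{-D_0/q}\le Cn^{-1/2}.
\]
Use (\ref{eq:bblm}) with $q=\max\{2,t\}$ and Markov's inequality. This shows that $|Z-EZ|\le C(t/n)^{1/2}$ with probability at least $1-e^{-t}$.

\smallskip
\textbf{Part 4: The mean of $Z$.} Let $\mathbf g$ and $\mathbf Q$ be the vectors with entries $g_\bu$ and $Q_\bu$, where $\bu$ runs over the coordinate vectors of $\fM$. Then $\mathbf Q(\bbeta)=\mathbf0$. Put $\bar\Phi(\bg)=\bv_\fM^T\bg-\eta Q_{\bv'}(\bg)$. Integration along the segment from $\bbeta$ to $\bg$ gives
\[
\mathbf Q(\bg)=\bar\bA(\bg)(\bg-\bbeta),\qquad\bar\Phi(\bg)-\bar\Phi(\bbeta)=\mathbf c(\bg)^T(\bg-\bbeta),
\]
where $\bar\bA$ and $\mathbf c$ are polynomials. By Lemma \ref{lem:poly}, $\|\bar\bA-\bA\|\le\mu/2$ and $\|\mathbf c\|\le C$ on $\ball(2r_n)$. So $\bU=(\bar\bA^T)^{-1}\mathbf c$ is holomorphic and bounded there, and $\bU^T\mathbf Q=\bar\Phi-\bar\Phi(\bbeta)$.

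Introduce an independent triple $(\bx_0,y_0,w_0)$ and set $F(\bg)=\varphi(y_0,\bx_0^T\bg)\bx_0^T\bU(\bg)$. For fixed $\bg$, its mean is $\bU(\bg)^T\mathbf g(\bg)$. By Lemma \ref{lem:poly},
\begin{equation}\label{eq:EZ}
EZ=\re E\,F(\bg^\circ)+O(n^{-2}).
\end{equation}
Let $\bg^+$ be the local root of observations $0,\dots,n$, and let $\Omega$ be the event that their weighted score has exactly one root in $\ball(r_n)$. Multiply this score by $\bU(\bg^+)^T$. By exchangeability its $n+1$ terms have the same expectation on $\Omega$, so
\begin{equation}\label{eq:exch}
E\{w_0F(\bg^+)1_\Omega\}=0 .
\end{equation}

For $j=0,\dots,n$, let $\bg^{[j]}$ be the local root of the observations in $\{1,\dots,n\}\setminus\{j\}$. It is independent of $\bx_j$ and lies in $\ball(r_n)$. Let $\cH$ be the event that $\cE_0$ holds, that $\|\bx_0\|^2\le CD_0$, and that
\[
|e_j|\le R_n/2,\qquad|\bx_j^T(\bg^{[j]}-\bbeta)|\le\rho/2\qquad(j=0,\dots,n).
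\]
This event does not involve $w_0$, and $P(\cH^c)\le Cn^{-19}$ by Lemma \ref{lem:poly}.

On $\cH$, for $|\zeta|<3$, let $\bg(\zeta)$ be the root of the perturbation $\bPsi_n(\bg)+n^{-1}\zeta\varphi(y_0,\bx_0^T\bg)\bx_0$. Then $\bg(0)=\bg^\circ$, $\bg(w_0)=\bg^+$, and $\cH\subset\Omega$. Both $\bg(\zeta)$ and $\bg^{[j]}$ are within $\varrho$ of $\widehat\bg$, so (\ref{eq:small}) gives $|\bx_j^T\{\bg(\zeta)-\bbeta\}|<\rho$ for every $j$. By (\ref{eq:phiholo}), every term of the equation is holomorphic near $\bg(\zeta)$, and the Jacobian is invertible. The implicit function theorem and uniqueness of the root show that $\bg(\zeta)$ is holomorphic in $\zeta$. So is $F\{\bg(\zeta)\}$. Integrating over $w_0$ with (\ref{eq:weights}) gives
\[
E\{w_0F(\bg^+)1_\cH\}=E\{F(\bg^\circ)1_\cH\}.
\]
Since $|F|\le CR_n\|\bx_0\|$ on $\ball(r_n)$, the event $\cH^c$ contributes $O(n^{-2})$ to the expectations in (\ref{eq:EZ}) and (\ref{eq:exch}). Hence $EZ=O(n^{-2})$. With Part 3 this proves (\ref{eq:goal}) and the proposition. \qed

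\subsection{Proof of Theorem \ref{thm:ic}}

\textbf{Part (a).} Let $e=Y-\bx^T\bbeta(\fM_0)$, $\bSigma=E\bx\bx^T$, $\mathbf s=n^{-1}\sum_ie_i\bx_{i,\fM_0}$, and $D=k+\log p^*$. Since $k\le\kappa^2/\lambda^2$, the ratio $D/n$ is small. With probability at least $1-C/p^*$, we have $\|\mathbf s\|\le C(D/n)^{1/2}$, and for every $j$ the sample second moment matrix of the covariates in $\fM_0\cup\{j\}$ is within $C(D/n)^{1/2}$ of its mean.

Let $\check\bz$ be the analogue of $\bz(\fM_0)$ for the sample loss $L_n(\bbeta)=(2n)^{-1}\sum_i(y_i-\bx_i^T\bbeta)^2$, and write $\bSigma_0$ for the block of $\bSigma$ on $\fM_0$. Up to $O(D/n)$, the difference $\check z_j-z_j(\fM_0)$ equals $(\bSigma_0^{-1}\mathbf s)_j$ for $j\in\fM_0$, and
\[
\eta\Big\{n^{-1}\sum_ie_ix_{ij}-E(eX_j)-\bSigma_{j,\fM_0}\bSigma_0^{-1}\mathbf s\Big\}\qquad\text{for }j\notin\fM_0 .
\]
These are averages of independent centered sub-exponential variables. Thus, with probability at least $1-C/p^*$,
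\[
\|\check\bz-\bz(\fM_0)\|_\infty\le C(\varepsilon_n+k/n)\le\lambda/a .
\]
So $\fM_0$ is $\lambda$-separated for $L_n$, with $a/2$ in place of $a$. A union bound over supports shows that, with probability at least $1-e^{-cn}$, $L_n$ has curvature at least $\mu/2$ in all directions with at most $2\kappa^2/\lambda^2$ nonzero entries. Since $(a/2)^2\ge16\nu/(\mu/2)$, the calculation (\ref{eq:ident}) applies to $L_n$ with $s=0$. This proves (a).

\smallskip
\textbf{Part (b).} Let $\omega=\min\{\log p,n/k\}^{1/4}$, so that $\omega\to\infty$ and $\omega n^{-1/2}=o(k/n)$. Consider (\ref{eq:example}) with $\beta_j=k^{-1/2}$ for $j<k$ and
\[
\beta_k=\frac{k-1}{n-k+1}\pm\frac\omega{n^{1/2}} ,
\]
where the sign is chosen below. The error $e=(2G-1)X_k$ satisfies $e^2=1$ and $E\,e\bx=\mathbf0$, and $E\bx\bx^T=\bI$. Both laws therefore belong to $\cS(k,\tau)$ for large $n$ and have $\bA=\bB=\bI$.

Let $\fM_1=\{1,\dots,k-1\}$, with design matrix $\bX_1$ and projection matrix $\mathbf P$. Denote the $k$th column of the design by $\mathbf a$ and the error vector by $\be$, and put $\widetilde{\mathbf a}=(\bI-\mathbf P)\mathbf a$. Let $n_1$ be the number of observations with $G=1$. The matrix $\mathbf P$ is supported on these observations, where $\be=\mathbf a$. With $q=\mathbf a^T\mathbf P\mathbf a$, the least squares coefficient $\widehat\beta_k$ in $\fM_0$ therefore satisfies
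\[
\widehat\beta_k-\beta_k=\frac{\widetilde{\mathbf a}^T\be}{\|\widetilde{\mathbf a}\|^2}=\frac{2n_1-n-q}{n-q}.
\]
Given $n_1\ge k$, the range of $\mathbf P$ is a uniformly distributed subspace of dimension $k-1$ in $\mathbb R^{n_1}$, independent of $\mathbf a$. So $q/n_1$ has a beta distribution, and $q$ has mean $k-1$ and variance at most $2k$. It follows that
\begin{equation}\label{eq:cancel}
u:=\widehat\beta_k=\pm\omega n^{-1/2}+O_P(n^{-1/2}).
\end{equation}
Let $\br$ be the residual vector of $\fM_0$, which does not depend on $\bbeta$. Then $\|\be-\br\|^2=q+(\widehat\beta_k-\beta_k)^2\|\widetilde{\mathbf a}\|^2=O_P(k)$. The residual vector of $\fM_1$ is $\br_1=\br+u\widetilde{\mathbf a}$. With probability tending to one,
\begin{equation}\label{eq:drop}
\RSS(\fM_1)-\RSS(\fM_0)\le nu^2\le4\omega^2=o(\log p).
\end{equation}

To prove (i), choose $j>k$ so that the column $\mathbf a_j$ maximizes $W_j=(\mathbf a_j^T\br_1)^2/\|\br_1\|^2$. These columns are Gaussian and independent of $\br_1$, and their components orthogonal to $\br_1$ are independent of the $W_j$. With probability tending to one, $W_j\ge\log p$, $\|\mathbf a_j\|^2\le W_j+2n$, and $\|\br_1\|^2\ge n/2$. The assumptions imply $\log p=o(n)$. Adding $j$ to $\fM_1$ thus lowers $\RSS$ by at least
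\[
\frac{(\mathbf a_j^T\br_1)^2}{\|\mathbf a_j\|^2}\ge\frac n2\cdot\frac{W_j}{W_j+2n}\ge\frac{\log p}8 .
\]
Together with (\ref{eq:drop}) this proves (i), for either sign.

To prove (ii), let $\mathcal F_\fM(\br)$ denote $\tr(\widehat\bH)-\log|\widehat\bH|$ computed for model $\fM$ from the vector $\br$. The quantity $\mathcal F_\fM(\br)-|\fM|$ is twice the KL divergence between centered normal laws with covariances $\bX_\fM^T\diag(\br)^2\bX_\fM$ and $\bX_\fM^T\bX_\fM$. Marginalization reduces KL divergence, so
\begin{equation}\label{eq:dpi}
\mathcal F_{\fM_1}(\br)\le\mathcal F_{\fM_0}(\br).
\end{equation}

It remains to pass from $\br$ to $\br_1$. Put $\bB_1=\bX_1^T\diag(\br)^2\bX_1$. Only $O_P(k)=o_P(n)$ observations have $|r_i|<1/2$. By Lemma \ref{lem:star} with $D=k$, they contribute $o_P(n)$ in norm to $\bX_1^T\bX_1$. Hence, with probability tending to one, $\bB_1\succeq cn\bI$ and all rows of $\bX_1$ have squared norm at most $Ck$. Define
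\[
\bE=2u\,\bB_1^{-1/2}\bX_1^T\diag(\br)\diag(\widetilde{\mathbf a})\bX_1\bB_1^{-1/2}.
\]
Because $\|\bB_1^{-1/2}\bX_1^T\diag(\br)\|=1$, its Frobenius norm satisfies
\[
\|\bE\|_F^2\le4u^2\|\diag(\widetilde{\mathbf a})\bX_1\bB_1^{-1/2}\|_F^2\le Cu^2k\le C\omega^2k/n\to0 .
\]
We have $\bX_1^T\diag(\br_1)^2\bX_1\succeq\bB_1^{1/2}(\bI+\bE)\bB_1^{1/2}$ and $-\log|\bI+\bE|\le-\tr(\bE)+\|\bE\|_F^2$. The trace term of $\mathcal F_{\fM_1}(\br_1)$ is $\sum_iP_{ii}(r_i+u\widetilde a_i)^2$, in which the coefficient of $u^2$ is at most $n$. Consequently, with probability tending to one,
\[
\mathcal F_{\fM_1}(\br_1)\le\mathcal F_{\fM_1}(\br)+\varsigma u+nu^2+1,
\]
where $\varsigma$ is a function of the covariates and errors alone. Its law is the same for both signs. Choose the sign so that $P(\pm\varsigma\le0)\ge1/2$. By (\ref{eq:cancel}), $\varsigma u\le0$ with probability at least $1/2-o(1)$. With this probability, (\ref{eq:drop}) and (\ref{eq:dpi}) show that the value of (\ref{eq:gbic}) at $\fM_1$ minus its value at $\fM_0$ is at most $8\omega^2+1-\pi_n<0$. \qed

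\section{Proofs of auxiliary results}\label{app:aux}

\subsection{Proof of Proposition \ref{prop:fano}}

Let $\bx\sim N(\mathbf0,\bI)$ and let $Y$ follow the working model. Give $\bbeta$ the value $\tau$ on $\{1,\dots,k-1,j\}$ and zero elsewhere, for some $j\in\{k,\dots,p\}$. Then $\|\bbeta\|\le1$, and $Y$ is sub-Gaussian because $b''$ is bounded.

With $Z\sim N(0,1)$, Stein's lemma gives $\nabla L(\bbeta')=\bbeta'Eb''(\|\bbeta'\|Z)-\bbeta\,Eb''(\|\bbeta\|Z)$. The function $r\mapsto rEb''(rZ)=E\,Zb'(rZ)$ is increasing and vanishes at zero. So $\bbeta(\fM)$ exists and has norm at most $\|\bbeta\|$ for every $\fM$. Thus these laws lie in $\cS(k,\tau)$ for large $\kappa$.

There are at least $p/2$ of them, and the KL divergence between the samples under any two is at most $n\kappa\tau^2$. By Fano's inequality, the maximal error probability is at least $1-(n\kappa\tau^2+\log2)/\log(p/2)$. This is at least $1/2$ for small $c$. \qed

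\subsection{Proof of Lemma \ref{lem:star}}

It suffices to treat real $\bu$. For fixed $\bu$ and a set $I$ of size $j$, we have $E\exp\{c\sum_{i\in I}(\bq_i^T\bu)^2\}\le2^j$. Take a union bound over a $1/2$-net of the sphere, over at most $(en/j)^j$ sets, and over $j$. With probability at least $1-e^{-D}$, for all $\bu$ and $I$,
\[
\sum_{i\in I}(\bq_i^T\bu)^2\le C\{D+j\log(en/j)\}\le C\Big\{D+\sum_{l\le j}\log(en/l)\Big\}.
\]
Let $\alpha_{(1)}\ge\dots\ge\alpha_{(n)}$ be the ordered entries of $\alpha$. Summation by parts bounds the left side of (\ref{eq:star}) by $C\{D\alpha_{(1)}+\sum_l\alpha_{(l)}\log(en/l)\}$. The Cauchy--Schwarz inequality and $\sum_l\log^2(en/l)\le Cn$ finish the proof. \qed

\subsection{Proof of Lemma \ref{lem:poly}}

Put $N=\lceil4\log n\rceil$, $\theta_0=\bx^T\bbeta$ and $\upsilon=\bx^T(\bg-\bbeta)$. Define
\[
T(\upsilon)=\sum_{l=0}^N\frac{b^{(l+1)}(\theta_0)}{l!}\upsilon^l,\qquad Q_\bu(\bg)=E\{T(\upsilon)-Y\}\widetilde\bx^T\bu .
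\]
This is a polynomial in $\bg$ with the required value at $\bbeta$. For $l\ge1$, Cauchy's estimate bounds the coefficient of $\upsilon^l$ by $\kappa(2\rho)^{1-l}/l$. Hence $|T(\upsilon)-b'(\theta_0+\upsilon)|\le C2^{-N}$ when $|\upsilon|\le\rho$.

Sub-Gaussianity gives $\|\upsilon^l\|_{L^4}\le(Cl^{1/2}\|\bg-\bbeta\|)^l$ and $P(|\upsilon|>\rho/2)\le4\exp(-c/r_n^2)$. Recall that $r_n=C_1(\Lambda\log n)^{-1/2}$. For large $\Lambda$ this probability is at most $n^{-20}$, and $CN^{1/2}\|\bg-\bbeta\|\le\rho$. Summing geometric series then gives
\[
\|T(\upsilon)-b'(\theta_0)\|_{L^4}\le C,\qquad\|T'(\upsilon)-b''(\theta_0)\|_{L^4}\le C\|\bg-\bbeta\| .
\]
The second bound and H\"older's inequality prove the claim about $\nabla Q_\bu$.

On the event that $|\upsilon|\le\rho/2$ and $|e|\le R_n/2$, identity (\ref{eq:phiholo}) gives $|\varphi(Y,\bx^T\bg)-T(\upsilon)+Y|\le C2^{-N}$. The complement has probability at most $2n^{-20}$, and this difference has bounded $L^4$ norm by (\ref{eq:phibound}). Therefore $|g_\bu(\bg)-Q_\bu(\bg)|\le C2^{-N}+Cn^{-10}\le n^{-2}$ for large $n$. \qed

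\section*{References}
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}\small
\item Akaike, H. (1973). Information theory and an extension of the maximum likelihood principle. In \emph{Second International Symposium on Information Theory}, 267--281.
\item Basu, P., Feng, Y. and Lv, J. (2014). Model selection in high-dimensional misspecified models. arXiv:1412.7468.
\item Blumensath, T. and Davies, M. E. (2008). Iterative thresholding for sparse approximations. \emph{J. Fourier Anal. Appl.} 14, 629--654.
\item Boucheron, S., Bousquet, O., Lugosi, G. and Massart, P. (2005). Moment inequalities for functions of independent random variables. \emph{Ann. Probab.} 33, 514--560.
\item B\"uhlmann, P. and van de Geer, S. (2015). High-dimensional inference in misspecified linear models. \emph{Electron. J. Stat.} 9, 1449--1473.
\item Chang, W. and Kuchibhotla, A. K. (2026). Sharp debiasing for smooth functional estimation in Banach spaces. arXiv:2604.01470.
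\item Chang, W., Kuchibhotla, A. K. and Rinaldo, A. (2023). Inference for projection parameters in linear regression: beyond $d=o(n^{1/2})$. Preprint.
\item Chen, J. and Chen, Z. (2008). Extended Bayesian information criteria for model selection with large model spaces. \emph{Biometrika} 95, 759--771.
\item Chen, Z., Li, J., Tian, K. and Zhu, Y. (2026). Separating oblivious and adaptive models of variable selection. arXiv:2602.16568.
\item Demirkaya, E., Feng, Y., Basu, P. and Lv, J. (2018). Large-scale model selection with misspecification. arXiv:1803.07418. Revised version in \emph{Biometrika} 109 (2022).
\item El Karoui, N., Bean, D., Bickel, P. J., Lim, C. and Yu, B. (2013). On robust regression with high-dimensional predictors. \emph{Proc. Natl. Acad. Sci. USA} 110, 14557--14562.
\item Fan, Y. and Tang, C. Y. (2013). Tuning parameter selection in high dimensional penalized likelihood. \emph{J. R. Stat. Soc. B} 75, 531--552.
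\item Foster, D. P. and George, E. I. (1994). The risk inflation criterion for multiple regression. \emph{Ann. Statist.} 22, 1947--1975.
\item Foucart, S. (2011). Hard thresholding pursuit: an algorithm for compressive sensing. \emph{SIAM J. Numer. Anal.} 49, 2543--2563.
\item Guo, Y., Zhu, Z. and Fan, J. (2020). Best subset selection is robust against design dependence. arXiv:2007.01478.
\item Lee, J., Chae, M. and Martin, R. (2024). Advances in Bayesian model selection consistency for high-dimensional generalized linear models. arXiv:2408.04359.
\item Lin, L., Su, F., Mou, W., Ding, P. and Wainwright, M. J. (2024). When is it worthwhile to jackknife? Breaking the quadratic barrier for $Z$-estimators. arXiv:2411.02909.
\item Loh, P.-L. and Wainwright, M. J. (2017). Support recovery without incoherence: a case for nonconvex regularization. \emph{Ann. Statist.} 45, 2455--2482.
\item Lv, J. and Liu, J. S. (2014). Model selection principles in misspecified models. \emph{J. R. Stat. Soc. B} 76, 141--167.
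\item Mammen, E. (1993). Bootstrap and wild bootstrap for high dimensional linear models. \emph{Ann. Statist.} 21, 255--285.
\item Ndaoud, M. and Tsybakov, A. B. (2020). Optimal variable selection and adaptive noisy compressed sensing. \emph{IEEE Trans. Inform. Theory} 66, 2517--2532.
\item Novick, S. J. and Stefanski, L. A. (2002). Corrected score estimation via complex variable simulation extrapolation. \emph{J. Amer. Statist. Assoc.} 97, 472--481.
\item Schwarz, G. (1978). Estimating the dimension of a model. \emph{Ann. Statist.} 6, 461--464.
\item Stefanski, L. A. (1989). Unbiased estimation of a nonlinear function of a normal mean with application to measurement error models. \emph{Comm. Statist. Theory Methods} 18, 4335--4358.
\item Takeuchi, K. (1976). Distribution of informational statistics and a criterion of model fitting. \emph{Suri Kagaku} 153, 12--18.
\item van de Geer, S., B\"uhlmann, P. and Zhou, S. (2011). The adaptive and the thresholded Lasso for potentially misspecified models (and a lower bound for the Lasso). \emph{Electron. J. Stat.} 5, 688--749.
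\item Vershynin, R. (2018). \emph{High-Dimensional Probability}. Cambridge University Press.
\item Wainwright, M. J. (2009). Information-theoretic limits on sparsity recovery in the high-dimensional and noisy setting. \emph{IEEE Trans. Inform. Theory} 55, 5728--5741.
\item White, H. (1982). Maximum likelihood estimation of misspecified models. \emph{Econometrica} 50, 1--25.
\end{list}

\end{document}
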